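# The enclosure method with dynamical data: short proofs without weighted estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short, self-contained proofs of both theorems in Ikehata's *The framework of the enclosure method with dynamical data and its applications*. The harder one constructs complex geometrical optics solutions on $\mathbb R^n$ for a potential that grows with the large parameter. We derive existence, uniqueness in $L^2_\delta$ for all $-1<\delta<0$, and the $C^1$ bound from a single volume estimate, proved by Fubini's theorem. The Sylvester–Uhlmann estimate is not used. The other theorem, the extraction formula, follows by testing one weak equation with two functions.

## 1. The theorems

### 1.1 Special solutions

Let $n\ge2$ and let $\omega,\omega^\perp\in\mathbb R^n$ be orthogonal unit vectors. For $c,\tau>0$ with $c^2\tau>1$, put
$$
z=c\tau\,\omega+i\rho\,\omega^\perp,\qquad \rho=c\tau\sqrt{1-\frac1{c^2\tau}},
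$$
so that $z\cdot z=\tau$. Write $\langle x\rangle=(1+|x|^2)^{1/2}$ and $L^2_\delta=\{u:\langle x\rangle^\delta u\in L^2(\mathbb R^n)\}$.

We normalize the Fourier transform by $u(x)=\int e^{ix\cdot\xi}\hat u(\xi)\,d\xi$. Then $\|u\|_\infty\le\|\hat u\|_1$ and $\widehat{qu}=\hat q*\hat u$. For $q\in C_0^\infty(\mathbb R^n)$ set
$$
[q]=\sup_\xi\,(1+|\xi|)^{n+2}|\hat q(\xi)|<\infty .
$$

**Theorem A.** *There is a constant $A$, depending only on $n$, with the following property. Let $a,b\in C_0^\infty(\mathbb R^n)$, $M=2A([a]+[b])$ and $-1<\delta<0$. If $\tau\ge1$ and $c\ge M+4$, then*
$$
(\Delta+2z\cdot\nabla-\tau a-b)\,\epsilon=\tau a+b\quad\text{in }\mathbb R^n \tag{1}
$$
*has exactly one solution $\epsilon\in L^2_\delta$. It belongs to $C^1(\mathbb R^n)$, and*
$$
\|\epsilon\|_{L^\infty(\mathbb R^n)}+\|\nabla\epsilon\|_{L^\infty(\mathbb R^n)}\le\frac{M}{c-M}.
$$

Given $\eta>0$, the right side is at most $\eta$ once $c\ge M+4+M/\eta$. So Theorem A contains [1, Theorem 1.2], with $C_1=M+4+M/\eta$ and $C_2=1$. It is slightly stronger: the bound holds on all of $\mathbb R^n$ rather than on a bounded domain $\Omega$, and the constants depend on neither $\Omega$ nor $\delta$.

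### 1.2 The extraction formula

Let $\Omega\subset\mathbb R^n$ be a bounded smooth domain, and let $D$ be a nonempty open set with smooth boundary and $\overline D\subset\Omega$. Let $\gamma_0$ be smooth and positive on $\overline\Omega$. Let $\gamma$ be a bounded, measurable, real symmetric, uniformly positive definite matrix function, equal to $\gamma_0I_n$ outside $D$. (The symmetry condition is misprinted in (G1) of [1]; compare (G1) of [2].) Assume that, for some $\kappa>0$, one of the following holds a.e. in $D$:
$$
\text{(A1)}\quad\gamma-\gamma_0I_n\le-\kappa I_n,\qquad\qquad\text{(A2)}\quad\gamma-\gamma_0I_n\ge\kappa I_n .
$$

Fix $T>0$. For each large $\tau$, let $F=F_\tau\in L^2(\Omega)$ and $\Psi=\Psi(\tau)\in\mathbb C$. Let $v=v_\tau$ and $w=w_\tau$ be weak solutions in $H^1(\Omega)$ of
$$
\begin{gathered}
(\nabla\cdot\gamma_0\nabla-\tau)v=0,\qquad(\nabla\cdot\gamma\nabla-\tau)w=e^{-\tau T}F\quad\text{in }\Omega,\\
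\gamma\nabla w\cdot\nu=g:=\Psi\,\gamma_0\partial_\nu v\quad\text{on }\partial\Omega .
\end{gathered}\tag{2}
$$
With boundary integrals understood as dual pairings, define
$$
I(\tau)=\int_{\partial\Omega}\big(g\,\bar v-w\,\gamma_0\partial_\nu\bar v\big)\,dS,\qquad E=\|\nabla v\|_{L^2(D)} .
$$

**Theorem B** ([1, Theorem 1.1 and Remark 1.3]). *Suppose there are real constants $k_1,k_2,k_3,\mu$ such that, for all large $\tau$,*
$$
\begin{gathered}
\|F\|_{L^2(\Omega)}\le\tau^\mu e^{k_1\tau},\qquad \tau^{-\mu}e^{k_2\tau}\le E\le\tau^\mu e^{k_2\tau},\\
\|v\|_{H^1(\Omega)}\le\tau^\mu e^{k_3\tau},\qquad\tau^{-\mu}\le|\Psi|\le\tau^\mu .
\end{gathered}
$$
*If $T>k_1+k_3-2k_2$, then*
$$
\frac1{2\tau}\log|I(\tau)|=k_2+O\Big(\frac{\log\tau}{\tau}\Big)\qquad(\tau\to\infty).
$$

These hypotheses are equivalent to (1.4)–(1.11) of [1]. All multiplicative constants and powers of $\tau$ have been absorbed into one large $\mu$.

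## 2. Previous work and what is new

The only proof of the full statement of [1, Theorem 1.2] that I know is Ikehata's. It first extends the Sylvester–Uhlmann estimate [3],
$$
\|(\Delta+2z\cdot\nabla)^{-1}\|_{L^2_{\delta+1}\to L^2_\delta}\le C/|z|,
$$
from $z\cdot z=0$ to $z\cdot z=\tau$. This uses localization in frequency, changes of variables that reduce the symbol to the Cauchy–Riemann symbol, a weighted bound for the Cauchy transform quoted from [3], and a scaling argument. Uniqueness rests on [4, Theorem 7.1.27]. After a Neumann series in $L^2_\delta$, the $C^1$ bound is obtained by repeated differentiation and Sobolev embedding.

Simpler constructions of complex geometrical optics solutions are known, but they do not by themselves give this theorem. Hähner's periodic method [5] solves the equation on a cube. It gives neither a solution on $\mathbb R^n$ nor uniqueness in $L^2_\delta$. The partial Fourier transform method, as in Blåsten–Sylvester [6], gives bounds $\|u\|_{L^2(|x|<R)}=O(R^{1/2})$. These reach only $\delta<-1/2$ and do not address uniqueness. Both methods need a further step to pass from $L^2$ to $C^1$.

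**What is new is the proof, which needs no weighted operator estimate.** Uniformity in $z$ matters only for the $C^1$ bound, and we get that bound directly by a contraction in the norm $\int(1+|\xi|)|\hat u|$. Membership and uniqueness in $L^2_\delta$ are then statements about one fixed $z$, where constants are irrelevant. All three facts come from the volume bound (3) below. Beyond basic properties of the Fourier transform, the tools are Fubini, Hölder, Hausdorff–Young and the contraction principle.

Several ideas have precedents, although no result from these sources is assumed:

- Successive approximation on the Fourier side is standard in Faddeev's scattering theory; see Novikov [7].
- For $z\cdot z=0$, estimate (5) is essentially contained in Haberman–Tataru [8, proof of Lemma 2.2], where it is used to prove $L^2$ bounds.
- The uniqueness argument in Lemma 2 is a simple case of an idea of Agmon and Hörmander [9], [4, Theorem 7.1.27].

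The proof of Theorem B in [1] uses two Neumann-to-Dirichlet maps, an auxiliary boundary value problem, and inequalities quoted from [2] that go back to Kang–Seo–Sheen [10] and Ikehata [11]. We apply the energy identities behind those inequalities directly to (2), which removes all three ingredients.

## 3. Proof of Theorem A

Since $c\ge4$ and $\tau\ge1$, we have
$$
2\le c\tau/2\le\rho\le c\tau .
$$
Choose orthonormal coordinates with $\omega=e_1$; this does not change $[a]$ or $[b]$. The operator $P=\Delta+2z\cdot\nabla$ has symbol
$$
Q(\xi)=-|\xi|^2+2iz\cdot\xi=\rho^2-|\zeta|^2+2ic\tau\,\zeta_1,\qquad\zeta=\xi+\rho\,\omega^\perp .
$$
Let $N_t=\{\xi:|Q(\xi)|<\rho t\}$, a bounded set. A *unit cube* is a translate of $[0,1]^n$.

**Lemma 1.** *For every unit cube $K$ and every $y\in\mathbb R^n$,*
$$
|N_t\cap K|\le4n^2t^2\qquad(0<t\le1), \tag{3}
$$
$$
\int_K\Big(\frac{\rho}{|Q|}\Big)^p d\xi\le C_{n,p}\qquad(1\le p<2), \tag{4}
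$$
$$
\int_{\mathbb R^n}\frac{d\xi}{(1+|\xi-y|)^{n+1}\,|Q(\xi)|}\le\frac A\rho, \tag{5}
$$
*where $A$ depends only on $n$.*

*Proof.* On $N_t$ we have $|\zeta_1|<t/2$ and $\big||\zeta|^2-\rho^2\big|<\rho t$. Hence
$$
\zeta_2^2+\dots+\zeta_n^2>\rho^2-\rho-\tfrac14\ge\rho^2/4,
$$
so $|\zeta_j|\ge\rho/(2n)$ for some $j\ge2$.

Consider the part of $N_t\cap K$ where this holds for a given $j$. When the other coordinates are fixed, $\zeta_j^2$ lies in an interval of length $2\rho t$, so $|\zeta_j|$ lies in an interval of length $2nt$. Also $\zeta_1$ lies in an interval of length $t$, and each remaining coordinate lies in an interval of length $1$. By Fubini, this part has measure at most $4nt^2$. Summing over $j$ gives (3).

By (3), the integral in (4) equals
$$
\int_0^\infty\big|N_{\lambda^{-1/p}}\cap K\big|\,d\lambda\le1+4n^2\int_1^\infty\lambda^{-2/p}\,d\lambda<\infty .
$$

For (5), apply (4) with $p=1$ on each cube $y+m+[0,1]^n$, $m\in\mathbb Z^n$, and use $\sum_m(1+|m|)^{-n-1}<\infty$. ∎

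**Lemma 2.** *Let $-1<\delta<0$, and let $f\in L^2(\mathbb R^n)$ have compact support. Then $Pu=f$ has exactly one solution $u\in L^2_\delta$. It is $u=Gf$, where $\widehat{Gf}=\hat f/Q$.*

*Proof.* Constants in this proof may depend on $z$.

*Existence.* We have $\hat f\in L^2\cap L^\infty$. So $\hat f/Q$ is in $L^2$ outside $N_1$, and by (4) it is in $L^p(N_1)$ for every $1\le p<2$. Thus $Gf$ is a tempered distribution and $PGf=f$.

By Plancherel and Hausdorff–Young, $Gf=u_1+u_2$, where $u_1\in L^2\subset L^2_\delta$ and $u_2\in L^s$ for every $s>2$. Take $\ell=2n/|\delta|$ and $1/s=1/2-1/\ell$. Hölder's inequality gives
$$
\|\langle x\rangle^\delta u_2\|_2\le\|\langle x\rangle^\delta\|_\ell\,\|u_2\|_s<\infty .
$$

*Uniqueness.* Suppose $u\in L^2_\delta$ and $Pu=0$. Then $\hat u$ is supported in the compact set $\{Q=0\}$. Choose a Schwartz function $\chi$ with $\chi(0)=1$ and $\hat\chi$ supported in the unit ball. For small $t>0$ put $u_t(x)=\chi(tx)u(x)$. Since $\langle x\rangle\le\langle tx\rangle/t$, we have $\|u_t\|_2=O(t^\delta)$.

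The support of $\hat u_t$ lies within distance $t$ of $\{Q=0\}$. It therefore lies in $N_{Ct}$, because $Q$ is Lipschitz on bounded sets. Finitely many unit cubes cover $N_1$, so (3) shows that this support has measure $O(t^2)$. By Cauchy–Schwarz and Plancherel,
$$
\|u_t\|_\infty\le\|\hat u_t\|_1\le C't\,\|u_t\|_2=O(t^{1+\delta})\longrightarrow0\qquad(t\to0).
$$
Since $u_t\to u$ pointwise, $u=0$. ∎

**Proof of Theorem A.** Put $q=\tau a+b$ and $\theta=M/c<1$. Since $[q]\le\tau([a]+[b])$ and $\rho\ge c\tau/2$, estimate (5) gives, for every $y$ and either sign,
$$
\int\frac{(1+|\xi-y|)\,|\hat q(\pm(\xi-y))|}{|Q(\xi)|}\,d\xi\le\frac{A[q]}{\rho}\le\theta . \tag{6}
$$

*Existence and the bound.* Let $X$ be the Banach space of functions $u$ with $\hat u\in L^1$ and
$$
\|u\|_X=\int(1+|\xi|)\,|\hat u(\xi)|\,d\xi<\infty .
$$
Its elements are $C^1$ and satisfy $\|u\|_\infty+\|\nabla u\|_\infty\le\|u\|_X$.

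Taking $y=0$ in (6) gives $\|Gq\|_X\le\theta$. For $u\in X$, the inequality $1+|\xi|\le(1+|\xi-y|)(1+|y|)$ and (6) give
$$
\|G(qu)\|_X\le\iint\frac{(1+|\xi|)\,|\hat q(\xi-y)|\,|\hat u(y)|}{|Q(\xi)|}\,d\xi\,dy\le\theta\|u\|_X .
$$
So $u\mapsto G(q+qu)$ is a contraction of $X$. Its fixed point $\epsilon$ satisfies
$$
\|\epsilon\|_X\le\frac{\theta}{1-\theta}=\frac M{c-M}.
$$
The function $q+q\epsilon$ is bounded and has compact support. By Lemma 2, $\epsilon\in L^2_\delta$ and $P\epsilon=q+q\epsilon$, which is (1).

*Uniqueness.* Let $u\in L^2_\delta$ be the difference of two solutions, and put $f=qu$. Then $f\in L^2$ has compact support and $Pu=f$. Lemma 2 gives $\hat u=\hat f/Q$, so
$$
\hat f=\hat q*(\hat f/Q).
$$
By (6), $\|\hat f\|_\infty\le\theta\|\hat f\|_\infty$. This norm is finite because $f\in L^1$. Hence $f=0$ and $u=Gf=0$. ∎

## 4. Proof of Theorem B

Let $(\cdot,\cdot)$ and $\|\cdot\|$ be the inner product and norm of $L^2(\Omega)$. Define the Hermitian form
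$$
B(\phi,\psi)=\int_\Omega\big(\gamma\nabla\phi\cdot\nabla\bar\psi+\tau\phi\bar\psi\big)\,dx .
$$
Define $B_0$ in the same way with $\gamma_0$ in place of $\gamma$, and put
$$
H(\phi,\psi)=B(\phi,\psi)-B_0(\phi,\psi)=\int_D(\gamma-\gamma_0I_n)\nabla\phi\cdot\nabla\bar\psi\,dx .
$$

For large $\tau$ set $u=w/\Psi$, $r=u-v$ and $f=e^{-\tau T}F/\Psi$. The hypotheses give
$$
\frac{\|f\|\,\|v\|_{H^1}}{E^2}\le\tau^{5\mu}e^{-(T-k_1-k_3+2k_2)\tau}\longrightarrow0 . \tag{7}
$$
In particular $(f,v)=o(E^2)$. Also $\|f\|=o(E)$, since $E\le\|v\|_{H^1}$.

By Green's formula and (2), $I/\Psi=B_0(v,v)-B_0(u,v)$ and
$$
B(u,\phi)=B_0(v,\phi)-(f,\phi)\qquad\text{for all }\phi\in H^1(\Omega).
$$
Taking $\phi=v$ and then $\phi=r$ gives
$$
I/\Psi=H(u,v)+(f,v), \tag{8}
$$
$$
B(r,r)+H(v,r)=-(f,r)=B_0(r,r)+H(u,r). \tag{9}
$$

The form $B$ is coercive on $H^1(\Omega)$, uniformly for $\tau\ge1$. So the first equality in (9) gives
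$$
\|r\|_{H^1}\le C(E+\|f\|)=O(E).
$$
It follows that $(f,r)=o(E^2)$ and, by (8), that $I/\Psi=O(E^2)$.

For the lower bound, write $H(u,v)=H(v,v)+\overline{H(v,r)}=H(u,u)-H(u,r)$. Then (8) and (9) give
$$
I/\Psi=H(v,v)-B(r,r)+o(E^2)=H(u,u)+B_0(r,r)+o(E^2).
$$
Under (A1), $H(v,v)-B(r,r)\le-\kappa E^2$. Under (A2), with $\kappa'=\min(\kappa,\min\gamma_0)$,
$$
H(u,u)+B_0(r,r)\ge\kappa'\int_D\big(|\nabla u|^2+|\nabla r|^2\big)\,dx\ge\frac{\kappa'}2E^2 .
$$
In either case, for large $\tau$,
$$
C^{-1}|\Psi|E^2\le|I(\tau)|\le C|\Psi|E^2 . \tag{10}
$$
Taking logarithms gives $\log|I(\tau)|=2k_2\tau+O(\log\tau)$. ∎

The proof of (10) used only that the left side of (7) tends to zero. So it also proves the variant [1, (1.35)], in which $e^{k_j\sqrt\tau}$ replaces $e^{k_j\tau}$ and $T>0$ is arbitrary.

## 5. The convex hull from heat measurements

For completeness we deduce the application in [1]. Let $\gamma_0>0$ with $\gamma_0-1\in C_0^\infty(\mathbb R^n)$, and put
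$$
a=\frac1{\gamma_0}-1,\qquad b=\frac{\Delta\sqrt{\gamma_0}}{\sqrt{\gamma_0}} .
$$
Fix $c\ge3M+4$, so that the bound in Theorem A is at most $1/2$. If $\gamma_0\equiv1$, one may instead take any $c>0$ and $\epsilon=0$. Set
$$
v=e^{x\cdot z}m,\qquad m=\gamma_0^{-1/2}(1+\epsilon).
$$

Let $\varphi\in L^2(0,T)$, and suppose that $\Psi(\tau)=\int_0^Te^{-\tau t}\varphi(t)\,dt$ satisfies $\liminf_{\tau\to\infty}\tau^\mu|\Psi(\tau)|>0$ for some $\mu$. Let $U$ be the weak solution of
$$
\partial_tU=\nabla\cdot\gamma\nabla U\ \text{ in }\Omega\times(0,T),\qquad U(\cdot,0)=0,
$$
with boundary flux $\gamma\nabla U\cdot\nu=j:=\varphi(t)\,\gamma_0\partial_\nu v$. We use the standard energy estimate for this problem (see [2, (2.5)]):
$$
\|U(\cdot,T)\|_{L^2(\Omega)}\le C\|j\|_{L^2(\partial\Omega\times(0,T))}. \tag{11}
$$
For a bounded set $S$, write $h_S(\omega)=\sup_{x\in S}x\cdot\omega$.

**Corollary.** *If $T>2c\,(h_\Omega(\omega)-h_D(\omega))$, then*
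$$
\lim_{\tau\to\infty}\frac1{2c\tau}\log\left|\int_0^T\!\!\int_{\partial\Omega}e^{-\tau t}\big(j\,\bar v-U\,\gamma_0\partial_\nu\bar v\big)\,dS\,dt\right|=h_D(\omega).
$$

This is [1, Corollaries 1.1 and 1.2]. We have restored the factor $c$ in the limit and the factor $\gamma_0$ in the flux, which are omitted in the arXiv text.

*Proof.* Since $z\cdot z=\tau$, direct differentiation and (1) give
$$
(\nabla\cdot\gamma_0\nabla-\tau)v=\sqrt{\gamma_0}\,e^{x\cdot z}(P-\tau a-b)(1+\epsilon)=0 .
$$
The function $w=\int_0^Te^{-\tau t}U\,dt$ satisfies (2) with $F=U(\cdot,T)$, and the double integral in the statement is $I(\tau)$.

On $\overline\Omega$, the quantities $|m|$, $1/|m|$ and $|\nabla m|$ are bounded uniformly in $\tau$. Since $\nabla v=e^{x\cdot z}(zm+\nabla m)$, it follows that $|\nabla v|$ is comparable to $\tau e^{c\tau x\cdot\omega}$ for large $\tau$. With (11), this gives the bounds on $F$ and $v$ in Theorem B with $k_1=k_3=c\,h_\Omega(\omega)$. It also gives the upper bound on $E$ with $k_2=c\,h_D(\omega)$.

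Choose $x_0\in\partial D$ with $x_0\cdot\omega=h_D(\omega)$. Since $\partial D$ is smooth, for large $\tau$ the set $D$ contains a ball of radius $1/\tau$ tangent to $\partial D$ at $x_0$. On this ball $x\cdot\omega\ge h_D(\omega)-2/\tau$. Hence
$$
E^2\ge C^{-1}\tau^{2-n}e^{2c\tau h_D(\omega)}.
$$
Finally, $\Psi$ is bounded. All hypotheses of Theorem B therefore hold, and the formula follows. ∎

## References

1. M. Ikehata, *The framework of the enclosure method with dynamical data and its applications*, Inverse Problems 27 (2011), 065005; arXiv:1101.4427.
2. M. Ikehata and M. Kawashita, *On reconstruction of inclusions in a heat conductive body from dynamical boundary data over a finite time interval*, arXiv:1003.0947.
3. J. Sylvester and G. Uhlmann, *A global uniqueness theorem for an inverse boundary value problem*, Ann. of Math. 125 (1987), 153–169.
4. L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, 1983.
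5. P. Hähner, *A periodic Faddeev-type solution operator*, J. Differential Equations 128 (1996), 300–308.
6. E. Blåsten and J. Sylvester, *Translation-invariant estimates for operators with simple characteristics*, arXiv:1607.06214.
7. R. G. Novikov, *The $\bar\partial$-approach to approximate inverse scattering at fixed energy in three dimensions*, arXiv:math-ph/0505033.
8. B. Haberman and D. Tataru, *Uniqueness in Calderón's problem with Lipschitz conductivities*, Duke Math. J. 162 (2013), 497–516; arXiv:1108.6068.
9. S. Agmon and L. Hörmander, *Asymptotic properties of solutions of differential equations with simple characteristics*, J. Analyse Math. 30 (1976), 1–38.
10. H. Kang, J. K. Seo and D. Sheen, *The inverse conductivity problem with one measurement: stability and estimation of size*, SIAM J. Math. Anal. 28 (1997), 1389–1405.
11. M. Ikehata, *Size estimation of inclusion*, J. Inverse Ill-Posed Probl. 6 (1998), 127–140.
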